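\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newenvironment{pf}{\noindent{\bf Proof}\ }{\hfill$\Box$\medskip}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

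\begin{document}

\title{All symmetries and conservation laws of lattice Boussinesq equations and of their analogues for every simple Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All local symmetries and all local conservation laws, of any order and with any explicit dependence on the lattice site, are determined for quadrilateral systems whose Lax pair is specified by a simple Lie group, two coweights and a gauge subgroup. The symmetries consist of commuting hierarchies, labelled by the centres of two Levi subalgebras, and a finite-dimensional algebra. The conservation laws correspond to the characters of an explicit Lie algebra, together with one law that comes from the Kac--Moody cocycle. For the lattice Boussinesq and modified Boussinesq systems it follows that the known symmetries are complete, and that besides the two canonical hierarchies there are exactly eleven and seven independent conservation laws, respectively.
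\end{abstract}

\section{Introduction}

An integrable equation is expected to have infinitely many symmetries and conservation laws. For equations of the Adler--Bobenko--Suris list such hierarchies were constructed in \cite{RS,MWX,X}. Xenitidis and Nijhoff \cite{XN} obtained them, by means of master symmetries, for the lattice Boussinesq and modified Boussinesq systems of \cite{NPCQ}. Here we determine the \emph{whole} symmetry algebra and the \emph{whole} space of conservation laws. We do this for a class of systems in which the group $PGL_3$ of the Boussinesq case is replaced by an arbitrary simple group.

Let the subscripts $1$ and $2$ denote unit shifts in $n$ and $m$. The lattice Boussinesq system is
\begin{equation}\label{bsq}
w_1=uu_1-v,\qquad w_2=uu_2-v,\qquad uu_{12}-v_{12}-w=\frac{\alpha-\beta}{u_1-u_2},
\end{equation}
and the lattice modified Boussinesq system is
\begin{equation}\label{mbsq}
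u_{12}=v\,\frac{\alpha u_2-\beta u_1}{\alpha v_1-\beta v_2},\qquad
v_{12}=\frac vu\,\frac{\alpha u_1v_2-\beta u_2v_1}{\alpha v_1-\beta v_2}.
\end{equation}

The results of \cite{XN} have been extended in several directions. The Schwarzian system was treated in \cite{XN2}, and conservation laws of further Boussinesq-type systems were derived from Lax pairs in \cite{CZ}. Flows and master symmetries for $\mathbb Z_N$-graded Lax pairs were given in \cite{FX}. Systems related to some affine Lie algebras were studied in \cite{HK1,HK2}, and a method for computing symmetries of quadrilateral systems was developed in \cite{BX}. For the lattice potential KdV equation, all three- and five-point conservation laws were found in \cite{RH}, and the members of the known hierarchies were shown to be distinct in \cite{RS,GH}. These works construct and study particular hierarchies, or compute at a fixed order.

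Our main results, Theorems \ref{thm-sym} and \ref{thm-cl}, place no bound on the order. They hold for every simple Lie algebra $\fg$, every pair of nonzero coweights, and every gauge subgroup as in Section \ref{sec-sys}. In each lattice direction, the number of hierarchies is the dimension of the centre of the centraliser of the corresponding coweight. What remains is finite-dimensional. For two natural families of systems its dimension is as follows, where $\ell$ is the rank of $\fg$.
\begin{center}
\begin{tabular}{lcc}
 & further symmetries & further conservation laws\\ \hline
potential systems & $\dim\fg+2$ & $\dim\fg+\ell+1$\\
\quad in particular (\ref{bsq}) & $10$ & $11$\\
modified systems & $2\ell+1$ & $2\ell+3$\\
\quad in particular (\ref{mbsq}) & $5$ & $7$
\end{tabular}
\end{center}

The constructive part of the paper uses familiar ideas. The systems are lattices of Schlesinger transformations \cite{JM}, or refactorisation problems as in \cite{GV}. The hierarchies come from dressing and formal diagonalisation \cite{DS,SW}, and the exceptional conservation law comes from a one-form of Jimbo--Miwa--Ueno type \cite{JMU}. Feigin and Frenkel \cite{FF} treated the local functions of continuous hierarchies as functions on a homogeneous space, and we take a similar view. The new point is the proof that nothing else exists. It rests on the fact that the subalgebras expressing locality at the different sites together generate a whole loop algebra, in the manner of Hopf's argument in ergodic theory.

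Section \ref{sec-sys} defines the systems. Their symmetries are classified in Section \ref{sec-sym} and their conservation laws in Section \ref{sec-cl}. Section \ref{sec-fam} treats the two families above, Sections \ref{sec-bsq} and \ref{sec-mbsq} return to (\ref{bsq}) and (\ref{mbsq}), and the last section lists some open cases.

\section{Lattice systems associated with a simple Lie group}\label{sec-sys}

Let $G$ be a complex simple group of adjoint type, with Lie algebra $\fg$, Borel subgroup $B$ and maximal torus $T\subset B$. The invariant form $(\cdot,\cdot)$ is normalised so that long roots have square length $2$. For a point $p$ of the $\lambda$-sphere, $\cO_p$ and $\cK_p$ denote the formal Taylor and Laurent series at $p$. For a finite set of points we take products. A prime means $\partial_\lambda$.

A system is specified by the following data.
\begin{itemize}
\item A finite set $D\ni\infty$ and two distinct points $\alpha,\beta\notin D$. We put $S=D\cup\{\alpha,\beta\}$, $z=\lambda-\alpha$ and $\zeta=\lambda-\beta$. The ring of rational functions with poles only in $S$ is denoted by $R$.
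\item Two nonzero coweights $\mu,\nu\in\Lie T$.
\item A closed subgroup $K$ of $\cI=\{g\in G(\cO_D):g(\infty)\in B\}$ containing all elements that equal $1$ to some sufficiently high order. We call it the gauge subgroup and denote its Lie algebra by $\fk$.
\end{itemize}
Each connected component of $G(\cK_\infty)$ contains an element $\omega=\dot w\lambda^\varpi$ normalising $\cI$, where $\dot w\in G$ normalises $T$ and $\varpi$ is a coweight. We fix one such element in each component. We assume that the gauge can be fixed, in the following sense: for each $\omega$ there is a rational family $U(\mathbf u)\in\cI\omega$, with $\mathbf u$ in a Zariski open subset of $\CC^d$, such that $(b,\mathbf u,g)\mapsto bU(\mathbf u)g$, for $b\in B$ and $g\in K$, is an open embedding into $\cI\omega$.

The unknowns are fields $\mathbf u_{n,m}$ on the vertices and matrices $L_{n,m},M_{n,m}\in G(R)$ on the edges. With $U=U(\mathbf u)$, the system is
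\begin{subequations}\label{sys}
\begin{gather}
L\in G(\cO_\alpha)z^\mu G(\cO_\alpha),\quad L\in G(\cO_\beta),\qquad
M\in G(\cO_\beta)\zeta^\nu G(\cO_\beta),\quad M\in G(\cO_\alpha),\label{sys-a}\\
LU\in U_1K,\qquad MU\in U_2K,\label{sys-b}\\
M_1L=L_2M.\label{sys-c}
\end{gather}
\end{subequations}
We fix $\omega$ at the origin, which determines it at every vertex. The parameters $\alpha,\beta$ are held fixed throughout.

We use the following standard form of the Birkhoff decomposition \cite{PS,FB}. The quotient $G(R)\backslash G(\cK_S)$ is the moduli scheme of $G$-bundles on the sphere trivialised on the formal discs at $S$. Its connected components are irreducible and correspond to the elements $\omega$, and the image of $G(\cO_\alpha)\times G(\cO_\beta)\times\cI\omega$ is open and dense in the corresponding component.

An element of $G(R)$ relating two points of this product has no poles, so it is a constant in $B$. Hence each of the sets
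$$
\cM_{n,m}=G(\cO_\alpha)z^{n\mu}\times G(\cO_\beta)\zeta^{m\nu}\times\{U(\mathbf u)g:g\in K\},
$$
with the appropriate $\omega$, is a dense open chart of one component $\cM$. A point lying in all the charts has unique representatives $Y_{n,m}=(Y^\alpha_{n,m},Y^\beta_{n,m},Y^D_{n,m})\in\cM_{n,m}$. Then
$$
L_{n,m}=Y_{n+1,m}Y_{n,m}^{-1},\qquad M_{n,m}=Y_{n,m+1}Y_{n,m}^{-1}
$$
solve (\ref{sys}), and the components of $Y$ are formal solutions of the Lax pair. We call the solutions obtained in this way \emph{generic}.

Let $\GG_p=\fg\otimes\cK_p$ and $\GG=\GG_\alpha\oplus\GG_\beta\oplus\GG_D$. This algebra acts on $\cM$ by right multiplication. Continuity will always refer to the order of vanishing. Let $\fl_\alpha,\fl_\beta$ be the centralisers of $\mu,\nu$ in $\fg$, and $\fz_\alpha,\fz_\beta$ their centres. Write $\fg_j$ for the eigenspace of $\ad\mu$ with eigenvalue $j$, and put
\begin{equation}\label{ank}
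\fa_n^k=\bigcap_{|i-n|\le k}\Ad(z^{-i\mu})\,\fg[[z]]=\bigoplus_j z^{k|j|-nj}\fg_j[[z]].
\end{equation}
Define $\fb^k_m\subset\GG_\beta$ in the same way from $\nu$. For a rectangle $Q\subset\mathbb Z^2$, possibly degenerate, set
$$
\fh^k_{n,m}=\fa^k_n\oplus\fb^k_m\oplus\fk,\qquad
\fh_Q=\bigcap_{(n,m)\in Q}\fh^0_{n,m},\qquad
\fh=\fl_\alpha[[z]]\oplus\fl_\beta[[\zeta]]\oplus\fk .
$$

\begin{Lem}\label{lem-loc}
The map from $\bigcap_{(n,m)\in Q}\cM_{n,m}$ to the manifold of solutions of (\ref{sys}) on $Q$ is a submersion onto a dense open set. The tangent spaces of its fibres are given by $\fh_Q$.
\end{Lem}

\begin{pf}
For a solution on $Q=[n_0,n_1]\times[m_0,m_1]$, choose $\Psi_{n,m}\in G(R)$ with $\Psi_1=L\Psi$ and $\Psi_2=M\Psi$. By (\ref{sys-a}) and (\ref{sys-b}), the coset $\Psi_{n,m}^{-1}G(\cO_\alpha)$ depends only on $n$, the coset $\Psi_{n,m}^{-1}G(\cO_\beta)$ depends only on $m$, and $\Psi_{n,m}^{-1}U_{n,m}K$ is constant. We obtain two chains in affine Grassmannians, with prescribed relative positions of neighbours, and a point of $G(\cK_D)/K$. These data are defined up to $G(R)$. By uniqueness of the representatives in a chart they determine every $\Psi_{n,m}$, and any data in an open set arise in this way.

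The chains at $\alpha$ with a given first point form a tower of bundles whose fibre is a $G(\cO_\alpha)$-orbit. This is an irreducible variety of dimension $(n_1-n_0)\sum_{j>0}j\dim\fg_j$. The stabiliser of the chain $z^{-n\mu}G(\cO_\alpha)$ has Lie algebra $\bigcap_{n=n_0}^{n_1}\fa^0_n$. By (\ref{ank}), its codimension in $\fa^0_{n_0}$ is the same number. So the $G(\cK_\alpha)$-orbit of this chain is open and dense, and the same holds at $\beta$. On these orbits the data amount to a point of $\cM$ modulo a group with Lie algebra $\fh_Q$.
\end{pf}

Fix any point lying in all the charts. Let $\cF$ be the ring of germs at this point of holomorphic functions of finitely many coordinates. Let $F_Q\subset\cF$ consist of the germs of functions of the fields on $Q$, and put $F=\bigcup_QF_Q$. By Lemma \ref{lem-loc}, $F_Q$ consists of the functions annihilated by $\fh_Q$, and $F$ of those annihilated by $\fh$. The functions annihilated by $\fk$ form a ring $\cF_0$, with $F\subset\cF_0\subset\cF$.

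A family $h_{n,m}\in\cF$ is \emph{local} if, for some fixed $k$, each $h_{n,m}$ depends only on the fields within distance $k$ of $(n,m)$. Equivalently, it is annihilated by $\fh^k_{n,m}$. The dependence on $n,m$ is arbitrary.

A \emph{symmetry} is a solution of the linearised system with local components. Equivalently, it is a vector field $X$ on $F$ such that, for some $k$ and all $Q$, we have $XF_Q\subset F_{Q[k]}$, where $Q[k]$ is $Q$ enlarged by $k$ on each side. A \emph{conservation law} is a pair of local families with $\Delta_m\rho=\Delta_n\sigma$. It is \emph{trivial} if $\rho=\Delta_nh$ and $\sigma=\Delta_mh$ with $h$ local. Since the base point is arbitrary, rational, algebraic and logarithmic expressions are all covered.

A subscript $\cF$ on a subalgebra of $\GG$ means that we allow series with coefficients in $\cF$. An element $a\in\GG_\cF$ acts by
\begin{equation}\label{act}
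a\cdot Y_{n,m}=Y_{n,m}a-\xi_aY_{n,m},
\end{equation}
where $\xi_a\in\fg\otimes R\otimes\cF$ is the unique element that makes the right side tangent to $\cM_{n,m}$. If $a\in(\fh^0_{n,m})_\cF$, then $\xi_a=0$. Every vector field has the form (\ref{act}). Those annihilating $F$ come from $\fh_\cF$, and those annihilating $\cF_0$ come from $\fk_\cF$.

The elements that act as zero are the $Y^{-1}sY$ with $s\in\fg\otimes R\otimes\cF$. We call them \emph{null}. A null element is zero if it lies in some $(\fh^0_{n,m})_\cF$. It is also zero if one of its components is zero, because a rational function is determined by any one of its expansions.

More generally, let $\delta=f\partial_\lambda+c$ with $f\in R$ and $c\in\GG$. The rule $Y\mapsto Yc-fY'$ is compatible with the quotient by $G(R)$. It therefore defines a vector field $X_\delta$ on $\cM$, given in the charts by
\begin{equation}\label{Xd}
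X_\delta Y_{n,m}=Y_{n,m}c-fY'_{n,m}+\Omega_{n,m}Y_{n,m},\qquad \Omega_{n,m}\in\fg\otimes R\otimes\cF .
\end{equation}
Commuting two such rules shows that $\delta\mapsto X_\delta$ is a homomorphism. In particular, $[X_\delta,a]=\delta(a):=fa'+[c,a]$ for $a\in\GG$.

\begin{Lem}\label{lem-key}
The following statements hold, and the first two also hold at $\beta$.
\begin{enumerate}
\item[(i)] For each $k$, the subalgebras $\fa^k_n$, $n\in\mathbb Z$, generate $\GG_\alpha$.
\item[(ii)] A one-form that vanishes on $\GG_\alpha$ is zero. Hence a function annihilated by $\fa_n^k$ for all $n$ is constant.
\item[(iii)] $X_\delta$ annihilates $F$ if and only if $\delta\in\fh$.
\end{enumerate}
\end{Lem}

\begin{pf}
(i) By (\ref{ank}), the sum of these subalgebras contains $\fl_\alpha^\perp((z))$. The space $\fl_\alpha^\perp+[\fl_\alpha^\perp,\fl_\alpha^\perp]$ is a nonzero ideal, so it equals $\fg$.

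(ii) A one-form involves finitely many coordinates, so it vanishes on all elements of $\GG_\cF$ of high enough order. A rational function with an unrestricted pole at $\alpha$ can be given any finite Laurent expansions at the other points of $S$. Hence every element of $\GG_\cF$ is the sum of a null element, an element of high order and an element of $(\GG_\alpha)_\cF$.

(iii) Suppose that $X_\delta$ annihilates $F$. Then it acts as some $h\in\fh_\cF$. Commuting with $a\in z^N\fg[[z]]$ shows that $\delta(a)-[h,a]+a\cdot h$ is null. For large $N$ this element lies in $(\fh^0_{0,0})_\cF$, so it is zero. Thus, if $h_0$ is the value of $h$ at the base point, $\delta-h_0$ maps $z^N\fg[[z]]$ into $\fl_\alpha((z))$.

Comparing the images of $a$ and $za$ gives $f=0$. By invariance of the form, $(c-h_0)_\alpha$ then commutes with $\fl_\alpha^\perp$, so it is zero. At the base point $c-h_0$ is null and has a zero component. Hence $c=h_0\in\fh$. The converse is clear.
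\end{pf}

\section{Symmetries}\label{sec-sym}

Define the Lie algebra
$$
\ff=\{\delta=f\partial_\lambda+c\ :\ f\in\CC[\lambda],\ \deg f\le2,\ c\in\GG_D,\ \delta(\fk)\subset\fk\}\,/\,\fk .
$$
It is finite-dimensional, because the condition $[c,\fk]\subset\fk$ bounds the poles of $c$.

\begin{The}\label{thm-sym}
The map $\delta\mapsto X_\delta$ is an isomorphism from
\begin{equation}\label{symalg}
\big(z^{-1}\fz_\alpha[z^{-1}]\oplus\zeta^{-1}\fz_\beta[\zeta^{-1}]\big)\rtimes\ff
\end{equation}
onto the Lie algebra of all symmetries of system (\ref{sys}). The first factor is abelian, and $f\partial_\lambda+c\in\ff$ acts on it by sending $x$ to the polar part of $fx'$.
\end{The}

\begin{pf}
\emph{Step 1: the normaliser of $\fh$.} Suppose that $\delta=f\partial_\lambda+c$ satisfies $\delta(\fh)\subset\fh$. At $\alpha$, the element $\delta(\mu)=[c_\alpha,\mu]$ takes values in both $\fl_\alpha$ and $\fl_\alpha^\perp$, so $c_\alpha\in\fl_\alpha((z))$. Next, $\delta(z\mu)=f\mu$ shows that $f$ is regular at $\alpha$. Finally, $[c_\alpha,\fl_\alpha]\subset\fl_\alpha[[z]]$ gives $c_\alpha\in\fz_\alpha((z))+\fl_\alpha[[z]]$. The same holds at $\beta$.

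Let $t$ be a local parameter at $p\in D$, extended by zero at the other points of $D$. For large $N$, multiplication by $t^N$ preserves $\fk$. Commuting it repeatedly with $\delta$ shows that multiplication by $(f\partial_\lambda)^jt^N$ preserves $\fk$ for every $j$, so all these series are regular. If the vector field $f\partial_\lambda$ had a pole of order $e\ge1$ at $p$, then for $N$ not divisible by $e+1$ their orders would be $N-j(e+1)$, which is eventually negative. So $f\partial_\lambda$ is regular on the whole sphere, and $\deg f\le2$.

Conversely, these conditions together with $\delta(\fk)\subset\fk$ imply $\delta(\fh)\subset\fh$. Thus (\ref{symalg}) is the normaliser of $\fh$, taken modulo $\fh$.

For $\delta$ in the normaliser, (\ref{ank}) gives $\delta(\fh_{Q[k]})\subset\fh_Q$ for all $Q$, provided that $k\ge1$ bounds the poles of $c_\alpha$ and $c_\beta$. So $X_\delta$ is a symmetry, and Lemma \ref{lem-key}(iii) gives injectivity.

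If some $X_\delta$ preserves $F$, then $\delta(\fh)$ annihilates $F$, and the same lemma shows that $\delta$ normalises $\fh$. It therefore remains to prove that every symmetry is the restriction of some $X_\delta$.

\emph{Step 2: a normalised extension.} Let $X$ be a symmetry with $XF_Q\subset F_{Q[k]}$. Complete coordinates for $F$ to coordinates for $\cF_0$, and then for $\cF$. This extends $X$ to a vector field on $\cF$ that preserves $\cF_0$. Put
$$
x_{n,m}=(Y^\beta_{n,m})^{-1}XY^\beta_{n,m}.
$$
The algebra $\fa^0_n$ annihilates $Y^\beta_{n,m}$. The coefficients of $\Ad(Y^\beta_{n,m})\nu$ are also annihilated by $\fh$, so they are functions of the fields on column $n$. Their images under $X$ are the coefficients of $\Ad(Y^\beta_{n,m})[x_{n,m},\nu]$, and these are annihilated by $\fa^k_n$. Hence
\begin{equation}\label{ax}
a\cdot x_{n,m}\ \text{ takes values in }\fl_\beta\qquad(a\in\fa^k_n).
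\end{equation}
For $b\in\fb^k_m$ set
\begin{equation}\label{Em}
E_m(b)=(Y^\beta_{n,m})^{-1}[b,X]\,Y^\beta_{n,m}=b\cdot x_{n,m}+[b,x_{n,m}].
\end{equation}
This does not depend on $n$, because $b$ annihilates $L_{n,m}$ and $XL_{n,m}$.

Let $e_i$ be a basis of $\fl_\beta^\perp$, and choose $N$ so that $b_i=\zeta^Ne_i\in\fb^k_0$. The algebra $\fl_\beta$ acts faithfully on $\fl_\beta^\perp$. So there is a linear map $\pi$, from tuples of elements of $\fg$ to $\fl_\beta$, that kills tuples from $\fl_\beta$ and satisfies $\pi\big(([e_i,h])_i\big)=h$ for $h\in\fl_\beta$. Consider the Taylor series $y=\pi\big((E_0(b_i))_i\big)$.

We may add to $X$ any $h\in\fl_\beta[[\zeta]]$ with coefficients in $\cF_0$. This changes $y$ by $\zeta^Nh$, so we can make $y$ a polynomial of degree less than $N$. For $a\in\fa^k_n$, relations (\ref{ax}) and (\ref{Em}) give
$$
a\cdot y=\zeta^N\,a\cdot x_{n,0}.
$$
The left side has degree less than $N$, and $x_{n,0}$ is a Taylor series. Hence $a\cdot x_{n,0}=0$. Since $a$ annihilates $M_{n,m}$ and $XM_{n,m}$, it also annihilates $x_{n,m+1}-x_{n,m}$. So $a\cdot x_{n,m}=0$ for all $m$.

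It follows that $E_m(b)$ is annihilated by every $\fa^k_n$. By Lemma \ref{lem-key}(ii), it is constant. We normalise the extension at $\alpha$ in the same way, which does not change $x_{n,m}$.

\emph{Step 3: two derivations.} For $b\in\fb^k_m$, the vector field $[X,b]$ annihilates $\mathbf u_{n,m}$. By Step 2 at $\alpha$, it also annihilates $Y^\alpha_{n,m}$. So it agrees on $\cF_0$ with the constant element $-E_m(b)\in\fb^0_m$.

Consider all $b\in\GG_\beta$ for which $[X,b]$ agrees on $\cF_0$ with some element $\delta_\beta(b)\in\GG_\beta$. Such an element is unique, since a null element with zero component at $\alpha$ is zero. By the Jacobi identity these $b$ form a subalgebra, on which $\delta_\beta$ is a derivation. By Lemma \ref{lem-key}(i), this subalgebra is $\GG_\beta$. Formula (\ref{Em}) with $n=m=0$ shows that $\delta_\beta$ is continuous.

The commutator of $\delta_\beta$ with multiplication by $\zeta$ commutes with every $\ad b$, so it is multiplication by some $f_\beta\in\cK_\beta$. Then $\delta_\beta-f_\beta\partial_\lambda$ is a $\cK_\beta$-linear derivation of a simple Lie algebra, hence inner. The same argument applies at $\alpha$, and we obtain
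$$
\delta_p=f_p\partial_\lambda+\ad c_p,\qquad f_p\in\cK_p,\quad c_p\in\GG_p,\quad p=\alpha,\beta .
$$

\emph{Step 4: rationality.} Put $Y=Y_{0,0}$, and define series $\Omega_p$ by
\begin{equation}\label{Om}
XY^p=Y^pc_p-f_p(Y^p)'+\Omega_pY^p,\qquad p=\alpha,\beta .
\end{equation}
Let $s\in\fg\otimes R$ vanish to high order on $D$, so that $(Y^D)^{-1}sY^D\in\fk_\cF$. Then the pair $a_p=(Y^p)^{-1}sY^p$, $p=\alpha,\beta$, annihilates $\cF_0$. So does its commutator with $X$, which on $\cF_0$ has the components
$$
Xa_p+\delta_p(a_p)=(Y^p)^{-1}\big(f_ps'+[s,\Omega_p]\big)Y^p .
$$
Hence the two series $f_ps'+[s,\Omega_p]$ are expansions of one element of $\fg\otimes R\otimes\cF$. Comparing $s$ with $s/z$, we find that the same is true of the two series $f_ps$.

Take $s=qe$, where $e\in\fg$ and $q$ is a unit of $R$ vanishing to high order on $D$. It follows that $f_\alpha,f_\beta$ are expansions of one $f\in R$. Since $e$ is arbitrary, $\Omega_\alpha,\Omega_\beta$ are then expansions of one $\Omega\in\fg\otimes R\otimes\cF$.

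With these $f$ and $\Omega$, define $c_D\in(\GG_D)_\cF$ by imposing (\ref{Om}) at $D$. Then
$$
X=X_{f\partial_\lambda+c_\alpha+c_\beta}+c_D .
$$
Commute this with $a\in\GG_\alpha$. By Step 3, $a\cdot c_D$ annihilates $\cF_0$. Its component at $\alpha$ is zero, so it lies in $\fk_\cF$. By Lemma \ref{lem-key}(ii), $c_D$ is constant modulo $\fk_\cF$. Since $\fk_\cF$ annihilates $F$, the symmetry $X$ is the restriction of some $X_\delta$.
\end{pf}

\section{Conservation laws}\label{sec-cl}

We describe conservation laws by their potentials. Every law has the form $\rho=\Delta_n\phi$, $\sigma=\Delta_m\phi$ with $\phi_{n,m}\in\cF$, and every family $\phi_{n,m}$ with local differences gives a law. The law is trivial exactly when $\phi_{n,m}-\psi$ is local for some $\psi\in\cF$ independent of $n$ and $m$.

For $a,b\in\GG$ put
$$
\langle a,b\rangle=\sum_{p\in S}\Res_p\,(a_p,b_p)\,d\lambda,\qquad
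\kappa(a,b)=\langle a,b'\rangle,\qquad
\Theta_{n,m}(a)=\langle a,Y_{n,m}^{-1}Y_{n,m}'\rangle .
$$
We write $\Theta=\Theta_{0,0}$, and $\kappa_p$ for the contribution of the point $p$ to $\kappa$.

A \emph{character} of $\fh$ is a continuous linear functional that vanishes on commutators. The characters are
$$
\chi=\langle x,\cdot\,\rangle+\chi_D,\qquad
x\in z^{-1}\fz_\alpha[z^{-1}]\oplus\zeta^{-1}\fz_\beta[\zeta^{-1}],\quad
\chi_D\in(\fk/[\fk,\fk])^*,
$$
and the last space is finite-dimensional. By (\ref{ank}), the same formula defines a character of every $\fh^k_{n,m}$ once $k$ is large.

\begin{The}\label{thm-cl}
For each character $\chi$ of $\fh$ and each $c\in\CC$ there are an integer $k$ and functions $\phi_{n,m}\in\cF$ such that
\begin{equation}\label{pot}
a\cdot\phi_{n,m}=\chi(a)-c\,\Theta(a)\qquad\text{for all }a\in\fh^k_{n,m}.
\end{equation}
They are the potential of a conservation law. The resulting map from
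$$
z^{-1}\fz_\alpha[z^{-1}]\ \oplus\ \zeta^{-1}\fz_\beta[\zeta^{-1}]\ \oplus\ (\fk/[\fk,\fk])^*\ \oplus\ \CC
$$
to the space of all conservation laws of (\ref{sys}), modulo trivial ones, is an isomorphism.
\end{The}

\begin{pf}
The right side of (\ref{pot}) does not depend on $n,m$, so the differences of $\phi$ are local. Two solutions of (\ref{pot}) differ by a local family. The map is therefore well defined once existence is known.

For a continuous linear map $\Xi$ from a subalgebra of $\GG$ to $\cF$, write
$$
d\Xi(a,b)=a\cdot\Xi(b)-b\cdot\Xi(a)-\Xi([a,b]).
$$
We extend $\Xi$ and $d\Xi$ by $\cF$-linearity. If the subalgebra spans all vector fields and $\Xi$ kills its null elements, then $\Xi$ is a one-form and $d\Xi$ is its exterior derivative.

\emph{Step 1: existence.} The algebra $\fh^k_{n,m}$ acts freely, and $\chi$ is a character of it. Frobenius' theorem, applied to a finite truncation of $\cM_{n,m}$, gives a solution $\phi^\chi_{n,m}$ of (\ref{pot}) with $c=0$.

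For the remaining law, fix a chart and put $J=Y^{-1}Y'$ and $\tilde a=YaY^{-1}$. Then
$$
a\cdot J=a'+[J,a]-Y^{-1}\xi_a'Y,\qquad
\kappa(\tilde a,\tilde b)=\kappa(a,b)-\langle J,[a,b]\rangle .
$$
The residue theorem gives $\kappa(\xi_a,\xi_b)=0$. Therefore
\begin{align}
d\Theta_{n,m}(a,b)&=-2\kappa(a,b)+\langle J,[a,b]\rangle+\kappa(\xi_a,\tilde b)+\kappa(\tilde a,\xi_b)\nonumber\\
&=-\kappa(a,b)-\kappa(\tilde a-\xi_a,\tilde b-\xi_b)=-\kappa(a,b).\label{dTheta}
\end{align}
The last equality holds because $\tilde a-\xi_a=(a\cdot Y)Y^{-1}$ is regular at every point of $S$.

Write $Y_{n,m}=\Psi Y_{0,0}$, with $\Psi$ rational in $\lambda$. On the null element $Y_{0,0}^{-1}sY_{0,0}$, the difference $\Theta_{n,m}-\Theta$ takes the value $\langle s,\Psi^{-1}\Psi'\rangle=0$. So it is a one-form, and it is closed by (\ref{dTheta}). We write it as $d\log\tau_{n,m}$.

In the chart $\cM_{n,m}$ we have $Y^D\in\dot w\lambda^\varpi\cI$. Hence, for $a\in\fh^0_{n,m}$,
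$$
\Theta_{n,m}(a)=n\Res_\alpha(\mu,a)\frac{dz}{z}+m\Res_\beta(\nu,a)\frac{d\zeta}{\zeta}-(\varpi,a(\infty))=:\chi_{n,m}(a).
$$
This is a character of $\fh^1_{n,m}$. So $\phi^\tau_{n,m}=\log\tau_{n,m}-\phi^{\chi_{n,m}}_{n,m}$ solves (\ref{pot}) with $\chi=0$ and $c=1$.

\emph{Step 2: independence.} Suppose that the law defined by (\ref{pot}) is trivial. After increasing $k$, there is $\psi\in\cF$ such that $\Xi=d\psi+c\,\Theta$ equals $\chi$ on every $\fh^k_{n,m}$. By (\ref{dTheta}),
$$
\Xi([a,b])=a\cdot\Xi(b)-b\cdot\Xi(a)+c\,\kappa(a,b).
$$
By Lemma \ref{lem-key}(i), $\Xi$ takes constant values on all of $\GG_\alpha$, so $\Xi([a,b])=c\,\kappa(a,b)$ there. The commuting elements $z^{-1}\mu$ and $z\mu$ give $c=0$. Since $\GG_\alpha$ is perfect, $d\psi$ vanishes on it. Lemma \ref{lem-key}(ii) gives $d\psi=0$, and so $\chi=0$.

\emph{Step 3: the cocycle of an arbitrary law.} Let $\rho_{n,m}$ and $\sigma_{n,m}$ be annihilated by $\fh^k_{n,m}$, and take the potential with $\phi_{0,0}=0$. Then $\phi_{n,m}\in F$. For $a\in\fa^k_n$, the function $a\cdot\phi_{n,m}$ does not depend on $m$. For $b\in\fb^k_m$, the function $b\cdot\phi_{n,m}$ does not depend on $n$.

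Given $a\in\GG_\alpha$, we look for $A(a)\in\cF_0$ such that
\begin{equation}\label{defA}
b\cdot A(a)=a\cdot(b\cdot\phi_{0,m})\qquad\text{for all }m\text{ and all }b\in\fb^k_m .
\end{equation}
By Lemma \ref{lem-key}(ii), it is unique up to a constant. For $a\in\fa^k_n$ we can take $A(a)=a\cdot\phi_{n,0}$. If $A(a)$ and $A(\hat a)$ exist, then $a\cdot A(\hat a)-\hat a\cdot A(a)$ serves for $[a,\hat a]$. By Lemma \ref{lem-key}(i), $A(a)$ exists for every $a$.

Define $\bar A(b)$ for $b\in\GG_\beta$ in the same way. For fixed $a$, the elements $b$ satisfying $b\cdot A(a)=a\cdot\bar A(b)$ form a subalgebra. By (\ref{defA}) it contains every $\fb^k_m$, so it is $\GG_\beta$.

Choose the constants so that $A$ and $\bar A$ are linear and vanish on $\fa^k_0$ and $\fb^k_0$, respectively. On $\fp=\GG_\alpha\oplus\GG_\beta\oplus\fk$ put $\Xi=A\oplus\bar A\oplus0$. Then
\begin{equation}\label{const}
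a\cdot\phi_{n,m}-\Xi(a)\in\CC\qquad(a\in\fh^k_{n,m}).
\end{equation}
Moreover, $d\Xi=\gamma_\alpha+\gamma_\beta$, where $\gamma_p$ is a $\CC$-valued two-cocycle on $\GG_p$ that is continuous in each argument.

By Garland's theorem \cite{Ga}, every two-cocycle on $\fg[z,z^{-1}]$ has the form $c_\alpha\kappa_\alpha(a,b)+l([a,b])$, with $c_\alpha\in\CC$ and $l$ linear. Apply this to $\gamma_\alpha$. Taking $a\in\fg$ and $b\in z^j\fg$ shows that $l$ vanishes on $z^j\fg$ for large $j$. So $l$ is continuous, and the formula extends to $\GG_\alpha$. We add $l$ and its analogue at $\beta$ to $\Xi$. This preserves (\ref{const}) and gives
$$
d\Xi=c_\alpha\kappa_\alpha+c_\beta\kappa_\beta .
$$

\emph{Step 4: the two coefficients agree.} Let $\fs$ be the algebra of null elements of $\fp_\cF$. Its elements act as zero, so
\begin{equation}\label{null}
d\Xi(a,b)=-\Xi([a,b])\qquad(a,b\in\fs).
\end{equation}
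Choose $q,\hat q\in R$ that vanish to high order on $D$ and satisfy $\Res_\alpha q\,d\hat q=1$. This is possible because poles at $\beta$ are allowed. Then $\Res_\beta q\,d\hat q=-1$. Applying (\ref{null}) to the commuting elements $Y^{-1}q\mu Y$ and $Y^{-1}\hat q\mu Y$ gives $c_\alpha=c_\beta=:c$.

Replace $\phi$ by $\phi-c\phi^\tau$ and $\Xi$ by $\Xi+c\,\Theta$. Relation (\ref{const}) still holds. Since $\kappa$ vanishes on $\fk$, formula (\ref{dTheta}) now gives $d\Xi=0$ on $\fp$.

\emph{Step 5: reduction to a character.} By (\ref{null}), $\Xi$ vanishes on $[\fs,\fs]$. Since $\fg$ is perfect, $[\fs,\fs]$ contains every null element that vanishes to high enough order on $D$. The projection $\fs\to\fk_\cF$ is surjective up to any finite order. Hence there is a continuous $\cF$-linear functional $\chi_D$ on $\fk_\cF$, vanishing on commutators, such that $\eta=\Xi+\chi_D$ vanishes on $\fs$. By the proof of Lemma \ref{lem-key}(ii), $\fp_\cF$ spans all vector fields. So $\eta$ is a one-form.

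For $a\in\GG_\alpha$ and $b\in\fp$ we have $d\eta(a,b)=a\cdot\chi_D(b_D)$. The one-form $d\eta(a,\cdot)$ thus vanishes on $\GG_\alpha$, so it is zero. Therefore $\GG_\alpha$ annihilates the values of $\chi_D$ on $\fk$, and these values are constants. It follows that $d\eta=0$, so $\eta=d\psi$ for some $\psi\in\cF$.

By (\ref{const}), $a\cdot(\phi_{n,m}-\psi)$ is constant for each $a\in\fh^k_{n,m}$. As a function of $a$, it is therefore a character of $\fh^k_{n,m}$. It vanishes on the parts with values in $\fl_\alpha^\perp$ and $\fl_\beta^\perp$, because these consist of commutators with $\mu$ and $\nu$. Its restriction $\chi$ to $\fh$ does not depend on $n,m$, because the differences of $\phi$ lie in $F$. Hence $\phi_{n,m}-\psi-\phi^\chi_{n,m}$ is local. The given law is thus equivalent to the one defined by $(\chi,c)$.
\end{pf}

The laws with $c=0$ can be read off from the Lax pair. For a character $\chi_D$ of $\fk$, write $Y^D=Ug$ and take $\phi=\chi_D(\log g)$, meaning the local homomorphism that integrates $\chi_D$. This gives
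\begin{equation}\label{Klaw}
\rho=\chi_D\big(\log U_1^{-1}LU\big),\qquad \sigma=\chi_D\big(\log U_2^{-1}MU\big).
\end{equation}
The characters $\langle x,\cdot\,\rangle$ arise in the same way from the formal block diagonalisation of $L$ and $M$ at $\alpha$ and $\beta$. We call their laws the \emph{canonical hierarchies}.

Restricting the symmetries to a single row gives differential-difference equations.

\begin{Cor}\label{cor-dd}
The flows $\partial_{t_x}=X_x$, $x\in z^{-1}\fz_\alpha[z^{-1}]$, are commuting differential-difference equations on each row, with Lax representation $\partial_{t_x}L=\Omega_1L-L\Omega$. Every character with zero component at $\beta$ gives a conserved density common to all these flows.

An element $\delta\in\ff$ maps the law of $\chi$ to the law of $-\chi\circ\delta$. If $f(\alpha)\ne0$, then $X_\delta$ is a master symmetry: it generates the hierarchies of symmetries and conservation laws at $\alpha$ from their members with $x\in z^{-1}\fz_\alpha$.
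\end{Cor}

\begin{pf}
The field $X_x$ commutes with $\fb^0_m$, so it preserves the functions on row $m$. The Lax representation follows from (\ref{Xd}).

For $\delta$ in (\ref{symalg}), large $k$ and $a\in\fh^k_{n,m}$, we have $a\cdot X_\delta\phi^\chi_{n,m}=-\chi(\delta a)$. For $\delta=x$ the right side is zero. So $X_x\phi^\chi$ is local, and $\partial_{t_x}\rho=\Delta_n(X_x\phi^\chi)$. If $\chi$ has zero component at $\beta$, we can choose $\phi^\chi_{n,m}$ to be annihilated by $\fb^0_m$, and then the density and flux involve only row $m$. Finally, when $f(\alpha)\ne0$, the operator $f\partial_\lambda$ raises the order of a pole at $\alpha$ by exactly one.
\end{pf}

\section{Potential and modified systems}\label{sec-fam}

Let $N_+$ be the unipotent radical of $B$, and $N_-$ the opposite subgroup. For any $G$, $\mu$ and $\nu$, the \emph{potential system} is defined by
$$
D=\{\infty\},\qquad K=\{1+x/\lambda+\cdots:\ x\in\Lie B\},\qquad U=\exp(\mathbf u/\lambda)\,\omega,\quad \mathbf u\in\Lie N_- .
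$$
The \emph{modified system} is defined by
$$
D=\{\infty,0\},\qquad K=\{g:\ g(\infty)\in N_+,\ g(0)\in N_-\},\qquad U=(\omega,\mathbf u),\quad \mathbf u\in T .
$$
The gauge assumption holds in the first case because $\fg=\Lie N_-\oplus\Lie B$, and in the second by the Gauss decomposition.

\begin{Cor}\label{cor-count}
Modulo the hierarchies, a potential system has exactly $\dim\fg+2$ independent symmetries and $\dim\fg+\ell+1$ independent conservation laws. For a modified system the numbers are $2\ell+1$ and $2\ell+3$. Both have a master symmetry.
\end{Cor}

\begin{pf}
Let $t=1/\lambda$ and let $h$ be the Coxeter number. We use the principal grading, in which $t$ has degree $h$ and a root vector has degree equal to its height. At $\infty$, the algebra $\fk$ consists of all terms of degree at least $j$, where $j=h$ for the potential system and $j=1$ for the modified one.

Every $\delta$ with terms of nonnegative degree only preserves $\fk$. Suppose that $\delta$ preserves $\fk$ and that its lowest term $\delta_0$ has degree $-e<0$. Then $\delta_0$ kills the elements of degrees $j,\dots,j+e-1$. If $j=1$ or $e\ge h$, these elements generate all sufficiently high degrees, so $\delta_0=0$. If $j=h$ and $e<h$, then $\delta_0$ is a sum of root vectors of the loop algebra that commutes with $t\Lie T$, so again $\delta_0=0$. Thus no negative degrees occur. The point $\lambda=0$ of the modified system is treated in the same way.

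For the potential system, $\ff$ is therefore spanned by $\partial_\lambda$, $\lambda\partial_\lambda$ and $(\Lie\cI)/\fk$, and the last space has dimension $\dim\fg$. Also $[\fk,\fk]=t^2\Lie N_++t^3\fg[[t]]$, which has codimension $2\dim B=\dim\fg+\ell$ in $\fk$.

For the modified system, $\ff$ is spanned by $\lambda\partial_\lambda$ and two copies of $\Lie T$. The Chevalley generators at the two points give a basis of $\fk/[\fk,\fk]$, which has dimension $2\ell+2$. Theorems \ref{thm-sym} and \ref{thm-cl} now give the stated numbers, and $\lambda\partial_\lambda$ or $\partial_\lambda$ gives a master symmetry.
\end{pf}

\noindent{\bf Remark} The class contains systems that can be written uniformly for all $\fg$, including the exceptional algebras. Let $\mu=\nu$ be the coroot of the highest root, and take $D=\{\infty\}$, $K=\{1+O(\lambda^{-2})\}$ and $U=\exp(\mathbf u/\lambda)$ with $\mathbf u\in\fg$. Then $L=\exp(x/z)$ and $M=\exp(y/\zeta)$, where $x=\mathbf u_1-\mathbf u$ and $y=\mathbf u_2-\mathbf u$ lie in the minimal nilpotent orbit. Generic $x$ and $y$ generate a copy of $\mathfrak{sl}_2$. Solving (\ref{sys-c}) inside it gives
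$$
\mathbf u_{12}-\mathbf u=\frac{(\alpha-\beta)^2(x+y)-(\alpha-\beta)[x,y]}{(\alpha-\beta)^2+(x,y)} .
$$

\section{Lattice Boussinesq equation}\label{sec-bsq}

Take $G=PGL_3$, with $B$ lower triangular and $\mu=\nu=E_{11}$ modulo scalars. Up to a scalar factor, the Lax matrix of (\ref{bsq}) is \cite{XN}
$$
L=\begin{pmatrix}-u_1&1&0\\-v_1&0&1\\ \theta-\lambda&-w&u\end{pmatrix},\qquad
\theta=\alpha-uv_1+u_1w,\qquad \det L=\alpha-\lambda .
$$
It satisfies (\ref{sys-a}). Put
$$
\Lambda=E_{12}+E_{23}-\lambda E_{31},\qquad W=1+\lambda^{-1}(uE_{13}-wE_{12}+vE_{23}),\qquad U=W\Lambda^{n+m}.
$$
The matrix $\Lambda$ normalises $\cI$ and $K$, and modulo $K$ this $U$ is the gauge of the potential system. Multiplying out gives
$$
LW\Lambda^{-1}=W_1+\frac1\lambda
\begin{pmatrix}u_1w&w_1-uu_1+v&0\\ v_1w&-uv_1&0\\ -\theta w&\theta u-vw&-\theta\end{pmatrix}.
$$
So the condition $LU\in U_1K$ is exactly the first equation of (\ref{bsq}).

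For given $\mathbf u$, a solution $L$ of (\ref{sys-a}) and (\ref{sys-b}) is determined by the line $\ker L(\alpha)$. Here this line is spanned by $(1,u_1,v_1)^T$, so the matrix above is the generic solution. The same holds for $M$, and (\ref{sys-c}) gives the last equation of (\ref{bsq}). Thus (\ref{bsq}) is a potential system.

To identify the symmetries, write $\Ad(Y^\alpha)E_{11}=\sum_{j\ge0}P_jz^j$. The matrix $P_0$ projects onto the kernel of $L_{n,m}(\alpha)$ along the image of $L_{n-1,m}(\alpha)$. Hence
$$
P_0=\frac1r\,(1,u_1,v_1)^T(-w_{-1},u_{-1},-1),\qquad r=u_1u_{-1}-v_1-w_{-1},
$$
where the subscript $-1$ is the backward shift in $n$. For $V_i=X_{z^{-i}\mu}$, formula (\ref{Xd}) has $\Omega=-\sum_{j<i}P_jz^{j-i}$. Its expansion at infinity gives
$$
V_iu=-(P_{i-1})_{13},\qquad V_iv=-(P_{i-1})_{23},\qquad V_iw=(P_{i-1})_{12}.
$$
In particular, $V_1=r^{-1}(\partial_u+u_1\partial_v+u_{-1}\partial_w)$ is the first symmetry of \cite{XN}.

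Let a bar denote the corresponding object in the $m$ direction. Comparing poles in (\ref{Xd}) gives $X_{\partial_\lambda}=-nV_1-m\bar V_1$, so
$$
[nV_1+m\bar V_1,V_i]=iV_{i+1}.
$$
On the row $m=0$ this is the recursion of \cite{XN}, because by induction the $V_i$ do not involve $\alpha$. The two hierarchies therefore agree up to constant factors.

The elements of $\Lie\cI$ act on $W$ through their conjugates by $\Lambda^{n+m}$. They give the eight point symmetries of \cite{XN} that fix $\alpha$ and $\beta$. Modulo these, $3\lambda\partial_\lambda$ gives
\begin{equation}\label{scal}
u\partial_u+2v\partial_v+2w\partial_w-3\alpha nV_1-3\beta m\bar V_1 .
\end{equation}

To identify the first canonical law, write $Y^\alpha=\Phi_nz^{n\mu}$ along a row. Let $a_n(1,u_1,v_1)^T$ be the first column of $\Phi_n|_{z=0}$, and let $b_n(-w_{-1},u_{-1},-1)$ be the first row of its inverse. Then $a_nb_nr=1$, and the residue of $(L^{-1})_{13}$ gives $a_nb_{n+1}=1$. The potential for $x=z^{-1}\mu$ is $\log a_n-\frac13\log\det\Phi_n|_{z=0}$. Its density is therefore $-\log r_1$, up to a constant. Up to a factor and a shift, this is the seed density of \cite{XN}.

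Corollaries \ref{cor-dd} and \ref{cor-count} now give the following.

\begin{Cor}
Every symmetry of (\ref{bsq}) is a unique linear combination of the $V_i$ and $\bar V_i$, the eight point symmetries, $nV_1+m\bar V_1$ and (\ref{scal}).

The two canonical hierarchies of conservation laws are generated from $\log r$ and $\log\bar r$ by the master symmetry. Modulo these there are exactly eleven independent laws: ten of the form (\ref{Klaw}), and the law with potential $\phi^\tau$.
\end{Cor}

For example, with $\varepsilon^2+\varepsilon+1=0$, formula (\ref{Klaw}) gives the densities
$$
\varepsilon^{n+m}\big(\alpha+(1-\varepsilon)u_1w+(\varepsilon^2-1)uv_1\big),\qquad (u_1-u)\,\theta-w\,(v_1-v).
$$
The eleventh law can be represented by the density
$$
(n+1)\log r_1^{\,2}-m\log(u_1-u_2)^2 .
$$
In each case the flux is obtained by interchanging the two directions. The last law follows from $\Delta_m\log r_1=-\Delta_n\log(u_1-u_2)$ and its mirror image. It has $c\ne0$, because the shift $n\to n+3$ changes it by a nontrivial canonical law, whereas this shift fixes the laws of all characters.

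\medskip
\noindent{\bf Remark} For $PGL_2$ with $\mu=\nu=E_{11}$, the potential system is the lattice potential KdV equation. Corollary \ref{cor-count} gives four laws (\ref{Klaw}) and the law of $\phi^\tau$. This agrees with the computation of \cite{RH}, which found four three-point laws and, besides the two canonical ones, one five-point law.

\section{Lattice modified Boussinesq equation}\label{sec-mbsq}

Keep $G$, $\mu$ and $\nu$, and take $B$ upper triangular. Conjugate the Lax matrix of (\ref{mbsq}) given in \cite{XN} by $\diag(1,\lambda,\lambda^2)$, and rename $\lambda^3$ as $\lambda$. Up to a scalar factor it becomes
$$
L=\alpha H_1H^{-1}-\Pi,\qquad H=\diag(v,1/u,u/v),\qquad \Pi=E_{21}+E_{32}+\lambda E_{13}.
$$
Here $\det L=\alpha^3-\lambda$, and (\ref{sys-b}) holds with $U=(\Pi^{n+m},H)$. The kernel of $L(\alpha^3)$ is again a generic line. The map $(u,v)\mapsto H\in T$ is locally invertible, so it does not affect germs. Hence (\ref{mbsq}) is a modified system, with the points $\alpha^3,\beta^3$ in place of $\alpha,\beta$.

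The diagonal of the projector $P_0$ is now
$$
\frac{(uv_{-1},\ u_1v,\ u_{-1}v_1)}{uv_{-1}+u_1v+u_{-1}v_1}.
$$
Formula (\ref{Xd}) at $\lambda=0$ shows that $X_{\mu/z}\log H$ is the traceless part of this diagonal divided by $\alpha^3$. So the first symmetry $V_1$ of \cite{XN} equals $-3\alpha^3X_{\mu/z}$. The symmetry $nV_1+m\bar V_1$ has $f=3\lambda$. As in Section \ref{sec-bsq}, it follows that the hierarchy of \cite{XN} spans the same space as the $X_{z^{-i}\mu}$. The two copies of $\Lie T$ give the two scalings of $u$ and $v$ and the two point symmetries of period three.

\begin{Cor}
Every symmetry of (\ref{mbsq}) is a unique linear combination of the members of the two hierarchies of \cite{XN}, the four point symmetries and $nV_1+m\bar V_1$.

Modulo the two canonical hierarchies there are exactly seven independent conservation laws. One has the potential $\phi^\tau$. The other six have the densities
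$$
\frac{u_1v}{\alpha},\qquad \frac{v_1}{\alpha uu_1},\qquad \frac{u}{\alpha vv_1},\qquad
\alpha\,\varepsilon^{n+m}\Big(\frac{v_1}{v}+\varepsilon^2\frac{u}{u_1}+\varepsilon\frac{u_1v}{uv_1}\Big),\quad \varepsilon^3=1,
$$
and their fluxes are obtained by interchanging the two directions.
\end{Cor}

These six densities are (\ref{Klaw}) for the characters at $0$ and at $\infty$. The first three appear in \cite{XN2}, where they define the Schwarzian variables.

\section{Conclusions}

The symmetries and conservation laws of system (\ref{sys}) are both governed by the single Lie algebra $\fh$. The symmetries form its normaliser modulo $\fh$. The conservation laws are its characters, together with one law produced by the central extension. For the two Boussinesq systems this turns the existence results of \cite{XN} into a complete description.

Several cases are not covered. We have not treated Lax pairs in twisted loop groups or on elliptic curves, although the arguments behind Lemma \ref{lem-key} suggest that similar statements hold there. Nonlocal symmetries, such as the higher master symmetries of \cite{X}, lie outside our definitions. It would also be of interest to compare the two classifications through Noether's theorem when a Lagrangian is available.

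\begin{thebibliography}{99}

\bibitem{BX} Brady L. and Xenitidis P. (2022) Systems of difference equations, symmetries and integrability conditions, arXiv:2209.00524

\bibitem{CZ} Cheng J.-W. and Zhang D.-J. (2012) Conservation laws of some lattice equations, arXiv:1212.2319

\bibitem{DS} Drinfeld V.G. and Sokolov V.V. (1985) Lie algebras and equations of Korteweg--de Vries type {\em J. Sov. Math.} {\bf 30} 1975--2036

\bibitem{FF} Feigin B. and Frenkel E. (1995) Kac--Moody groups and integrability of soliton equations {\em Invent. Math.} {\bf 120} 379--408

\bibitem{FX} Fordy A.P. and Xenitidis P. (2014) $\mathbb Z_N$ graded discrete Lax pairs and discrete integrable systems, arXiv:1411.6059

\bibitem{FB} Frenkel E. and Ben-Zvi D. (2004) {\em Vertex Algebras and Algebraic Curves}, 2nd ed., American Mathematical Society

\bibitem{Ga} Garland H. (1980) The arithmetic theory of loop groups {\em Publ. Math. IH\'ES} {\bf 52} 5--136

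\bibitem{GV} Goncharenko V.M. and Veselov A.P. (2004) Yang--Baxter maps and matrix solitons, in {\em New Trends in Integrability and Partial Solvability}, Kluwer, 191--197

\bibitem{GH} Grant T.J. and Hydon P.E. (2012) Characteristics of conservation laws for difference equations, arXiv:1212.4083

\bibitem{HK1} Habibullin I.T. and Khakimova A.R. (2019) Discrete exponential type systems on a quad graph, corresponding to the affine Lie algebras $A^{(1)}_{N-1}$, arXiv:1901.03486

\bibitem{HK2} Habibullin I.T. and Khakimova A.R. (2019) Integrable boundary conditions for the Hirota--Miwa equation and Lie algebras, arXiv:1906.06063

\bibitem{JM} Jimbo M. and Miwa T. (1981) Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II {\em Physica D} {\bf 2} 407--448

\bibitem{JMU} Jimbo M., Miwa T. and Ueno K. (1981) Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I {\em Physica D} {\bf 2} 306--352

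\bibitem{MWX} Mikhailov A.V., Wang J.P. and Xenitidis P. (2011) Recursion operators, conservation laws and integrability conditions for difference equations {\em Theor. Math. Phys.} {\bf 167} 421--443

\bibitem{NPCQ} Nijhoff F.W., Papageorgiou V.G., Capel H.W. and Quispel G.R.W. (1992) The lattice Gel'fand--Dikii hierarchy {\em Inverse Problems} {\bf 8} 597

\bibitem{PS} Pressley A. and Segal G. (1986) {\em Loop Groups}, Oxford University Press

\bibitem{RH} Rasin O.G. and Hydon P.E. (2005) Conservation laws of discrete Korteweg--de Vries equation {\em SIGMA} {\bf 1} 026

\bibitem{RS} Rasin A.G. and Schiff J. (2009) Infinitely many conservation laws for the discrete KdV equation, arXiv:0901.0390

\bibitem{SW} Segal G. and Wilson G. (1985) Loop groups and equations of KdV type {\em Publ. Math. IH\'ES} {\bf 61} 5--65

\bibitem{X} Xenitidis P. (2011) Symmetries and conservation laws of the ABS equations and corresponding differential-difference equations of Volterra type {\em J. Phys. A: Math. Theor.} {\bf 44} 435201

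\bibitem{XN} Xenitidis P. and Nijhoff F.W. (2012) Symmetries and conservation laws of lattice Boussinesq equations, arXiv:1201.0028

\bibitem{XN2} Xenitidis P. and Nijhoff F.W. (2012) Lattice Schwarzian Boussinesq equation and two-component systems, arXiv:1202.5767

\end{thebibliography}
\end{document}
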